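\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Existence of Manin triples in Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
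By a theorem of Liu, Weinstein and Xu, a Courant algebroid which contains
two transversal Dirac subbundles is the double of a Lie bialgebroid. We
study how much of this hypothesis can be discarded. For exact Courant
algebroids, all of it can: {\bf every exact Courant algebroid is the double
of a Lie bialgebroid}, whatever its base manifold and its \v Severa class.

In an arbitrary Courant algebroid, a single Dirac subbundle $L$ suffices,
provided that we pull back to the total space of $L^*$. The number of
dimensions added is asymptotically optimal. We also show that the two
natural extensions of the first result to transitive Courant algebroids
are false.
\end{abstract}

\section{Introduction}

This paper concerns the hypothesis of the Manin triple theorem for Lie
algebroids. Liu, Weinstein and Xu \cite[Theorems 2.5 and 2.6]{LWX} showed
that a Lie bialgebroid $(A,A^*)$ has a double, which is a Courant algebroid
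structure on $A\oplus A^*$, and that every Courant algebroid with two
transversal Dirac subbundles arises in this way. Their Open Problem 1 asks
for Courant algebroids which are not doubles, and especially for ones which
have a Dirac subbundle but no transversal pair. The standard
generalizations of their theorem weaken the conclusion along with the
hypothesis: if one or both summands fail to be integrable, one obtains a
Lie quasi-bialgebroid or a proto-bialgebroid \cite{Roy,KS}. We wish to keep
the conclusion.

The obvious candidates for non-doubles are the exact Courant algebroids.
These are the bundles $TP\oplus T^*P$ with bracket twisted by a closed
3-form $H$ \cite{Sev}, and their Dirac subbundle $T^*P$ has no Dirac
complement unless $H$ is exact. The closest earlier work is that of Ariel,
Rubio and Zambon \cite{ARZ}. They prove that Dirac complements exist locally
in the exact case, and they construct a cohomological obstruction to a
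global complement of a given Dirac subbundle. They also observe that on the
3-torus there is a transversal pair with $[H]\neq0$. Other such pairs are
known on complex semisimple Lie groups \cite{ABM}. These examples depend on
a group structure, and they leave open:

\begin{quote}
{\bf Problem 1}. Which exact Courant algebroids are doubles?
\end{quote}

The answer is that all of them are. The mechanism can be seen on a closed
oriented 3-manifold. Take a solid torus with polar coordinates $(r,\theta)$
on the disc and angle $\phi$ along the core, and a cutoff function $\chi$
of $r$ which equals 1 near the core. The 2-form
\[
B=\chi\,(d\log r-c\,d\phi)\wedge d\theta
\]
has a pole along the core, but its graph extends to a smooth subbundle.
The form $dB$ is smooth as well, and its integral is $\pm4\pi^2c$. Thus the
graph is a Dirac subbundle for a twist in any prescribed class. It is
transversal to $T^*P$ except along the core. We repair this by tilting
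$T^*P$ with a Poisson structure tangent to the discs.

Poles of this kind, and the relation of their residues to $[H]$, come from
the work of Cavalcanti and Gualtieri on stable generalized complex
structures \cite{CG}; normal crossings of such poles are studied in
\cite{CKW}. Our task is to show that they account for every class on every
manifold, and to build the complement.

For a general Courant algebroid some hypothesis is needed, as examples over
a point show \cite{LWX,ARZ}. This leads to:

\begin{quote}
{\bf Problem 2}. Can a Lie bialgebroid be obtained from a single Dirac
subbundle?
\end{quote}

It can, after a change of base which does not affect the homotopy type. We
prove that every Dirac subbundle $L$ acquires a Dirac complement when
pulled back to the total space of $L^*$. Over a point, such complements are
dynamical $r$-matrices \cite{LX}, and they have been constructed for
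various classes of Lie quasi-bialgebras in \cite{AM,PP,Puj}. Our proof
adapts the spray method which was used for symplectic realizations and dual
pairs in \cite{CM,FM}.

There are two natural ways in which the answer to Problem 1 might be a
special case of a general principle.

\begin{quote}
{\bf Problem 3}. Is a transitive Courant algebroid a double whenever its
bundle of isotropy Lie algebras is one? Does a transitive double remain a
double when it is twisted by a closed 3-form?
\end{quote}

We answer both questions in the negative. Our counterexamples have Dirac
subbundles and are locally doubles, so they are solutions of Open Problem 1
of \cite{LWX} in which the obstruction is global.

Two questions are not settled here. Our solution of Problem 1 applies with
$TP$ replaced by any Lie algebroid with countably many orbits. For the
tangent bundle of a foliation we obtain a double only after a pull-back.

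\begin{quote}
{\bf Open Problem 1}. Is every Courant algebroid with
$\ker\rho=(\ker\rho)^\perp$ a double?
\end{quote}

\noindent Nor do we control the homotopy class of the subbundles which we
construct.

\begin{quote}
{\bf Open Problem 2}. In an exact Courant algebroid, can every transversal
pair of Lagrangian subbundles be deformed to a pair of Dirac subbundles?
\end{quote}

\section{Doubles, twists and pull-backs}

Manifolds are smooth, second countable and without boundary. They need not
be compact or orientable. Let $E\to P$ be a Courant algebroid with anchor
$\rho$, in the sense of \cite{LWX}. We compute with the pairing
$\la\cdot,\cdot\ra=2(\cdot,\cdot)$ and with the non-skew bracket
$e_1\circ e_2=[e_1,e_2]+{\cal D}(e_1,e_2)$. The operator $e\circ\cdot$ has
symbol $\rho(e)$, and it is a derivation of both the bracket and the
pairing \cite{Roy}. Moreover,
\begin{equation}\label{eq:leibniz}
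(fe_1)\circ e_2=f\,(e_1\circ e_2)-(\rho(e_2)f)\,e_1
+\la e_1,e_2\ra\,\rho^*df .
\end{equation}
A subbundle $L$ is {\em Lagrangian} if $L=L^\perp$. On such a subbundle
$\la e_1\circ e_2,e_3\ra$ is a tensor, and $L$ is a {\em Dirac subbundle}
when this tensor vanishes. A {\em Dirac complement} of $L$ is a Dirac
subbundle $L'$ with $E=L\oplus L'$.

For a closed 3-form $H$ on $P$, the {\em twist} $E_H$ is obtained by adding
$\rho^*(i_{\rho e_2}i_{\rho e_1}H)$ to $e_1\circ e_2$. Let $A$ be a Lie
algebroid with anchor $a$, and give $A^*$ the zero Lie algebroid structure.
We regard forms on $P$ as sections of $\wedge A^*$ by means of $a$. The
bracket of $(A\oplus A^*)_H$ is then
\[
(X+\xi)\circ(Y+\eta)=[X,Y]+L_X\eta-i_Yd\xi+i_Yi_XH .
\]
For a 2-form $B$, the map $X+\xi\mapsto X+\xi+i_XB$ is an isomorphism from
$(A\oplus A^*)_{H+dB}$ to $(A\oplus A^*)_H$. The graph of $B$ is a Dirac
subbundle of $(A\oplus A^*)_H$ if $dB+H=0$. We write $\T P=TP\oplus T^*P$.
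A Courant algebroid is {\em exact} if $0\to T^*P\to E\to TP\to0$ is exact,
and every such $E$ is isomorphic to some $(\T P)_H$ \cite{Sev}.

The {\em pull-back} of $E$ by a submersion $p:Q\to P$ is the Courant
algebroid \cite{LM}
\[
p^!E=C/C^\perp,\qquad
C=\{(e,X+\xi)\in p^*E\oplus\T Q\mid \rho(e)=p_*X\}.
\]
If $L\subset E$ is a Dirac subbundle, the elements with $e\in L$ and
$\xi=0$ define a Dirac subbundle $p^!L$. Where $Q$ is a product $P\times N$,
we have $p^!E=E\times\T N$ and $p^!L=L\times TN$.

\begin{defi}
A Courant algebroid is a {\em double} if it is the direct sum of two Dirac
subbundles; by \cite{LWX}, this means that it is the double of a Lie
bialgebroid. It is {\em stably a double} if its pull-back to the total space
of some vector bundle is a double.
\end{defi}

Our first main theorem solves Problem 1.

\begin{thm}\label{thm:exact}
Every exact Courant algebroid is a double.
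\end{thm}

This is the case $A=TP$ of a more precise statement.

\begin{thm}\label{thm:twist}
Let $A\to P$ be a Lie algebroid with at most countably many orbits, and let
$H$ be a closed 3-form on $P$. There are a closed 3-form $H'$ cohomologous
to $H$, a Dirac subbundle $L$ of $(A\oplus A^*)_{H'}$, and a section
$\Lambda$ of $\wedge^2A$ with $[\Lambda,\Lambda]=0$, such that the graph of
$t\Lambda$ is a Dirac complement of $L$ for every $t>0$. In particular,
$(A\oplus A^*)_H$ is a double.
\end{thm}

Letting $t\to0$, we see that $T^*P\subset(\T P)_H$, which in general has no
Dirac complement, is always a limit of Dirac subbundles which have a common
one.

The second main theorem puts no restriction on the Courant algebroid.

\begin{thm}\label{thm:stable}
Let $L$ be a Dirac subbundle of a Courant algebroid $E\to P$, and let
$p:L^*\to P$ be the projection. Then $p^!L$ has a Dirac complement in
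$p^!E$.
\end{thm}

When $\rho$ has constant rank, $\ker\rho/(\ker\rho)^\perp$ is a bundle of
quadratic Lie algebras \cite{CSX}, which we call the {\em isotropy bundle}.
Let $E=E_+\oplus E_-$ be an orthogonal splitting into positive and negative
definite subbundles.

\begin{cor}\label{cor:stable}
A Courant algebroid $E$ is stably a double iff its pull-back to some vector
bundle has a Dirac subbundle. If $\rho$ has constant rank and the isotropy
bundle is abelian, this holds iff $E_+\oplus\R^N\cong E_-\oplus\R^N$ for
some $N$.
\end{cor}

The last theorem marks the limits of these results.

\begin{thm}\label{thm:limits}
\begin{enumerate}
\item[(i)] For every $k\geq1$ there is a quadratic Lie algebra $\fd$ of
dimension $2k$, with a Lagrangian subalgebra, whose pull-back to a manifold
$Q$ is a double only if $\dim Q>k-2\sqrt{6k}$. (Theorem \ref{thm:stable}
gives a double with $\dim Q=k$.)
\item[(ii)] There is a transitive Courant algebroid over the circle which is
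not a double, although it has a Dirac subbundle, is locally a double, and
has as its isotropy bundle a trivial bundle whose fibre is the double of a
Lie bialgebra.
\item[(iii)] There is a transitive double $E$ over $Q\cong\R^4\setminus0$
such that $E_H$ is a double for only countably many classes
$[H]\in H^3(Q;\R)\cong\R$.
\end{enumerate}
\end{thm}

\section{Normal form of a closed 3-form}

In this section $A$ is a Lie algebroid with at most countably many orbits.
For $X\in\Gamma(A)$ we write $Xf$ in place of $a(X)f$. We shall represent a
cohomology class by pieces which do not interact where they overlap.

\begin{pro}\label{pro:normal}
Let $h\in H^3(P;\R)$. There is an at most countable family of smooth maps
$u_i=(x_i,y_i):P\to\R^2$, sections $X_i,Y_i$ of $A$, and closed 1-forms
$\alpha_i$ on $N_i=\{|u_i|<1\}$, with the following properties.
\begin{enumerate}
\item[(i)] The family $(N_i)$ is locally finite.
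\item[(ii)] On $N_i\cap N_j$, including the case $i=j$, the sections
$X_i,Y_i,X_j,Y_j$ commute, and
\[
X_ix_j=Y_iy_j=\delta_{ij},\qquad X_iy_j=Y_ix_j=0,\qquad
\alpha_j(X_i)=\alpha_j(Y_i)=0 .
\]
\item[(iii)] If $\sigma$ is a 2-form of integral 1 with compact support in
the open unit disc, then $\sum_i u_i^*\sigma\wedge\alpha_i$ represents $h$.
\end{enumerate}
\end{pro}

The proof rests on two lemmas, of which the first is topological. Let
$v:P\to\C$ be continuous, let $U$ be an open set containing $Z=v^{-1}(0)$,
and let $b\in H^1(U;\R)$. With $o\in H^2(\C,\C\setminus0)$ the orientation
class, define $\{v,b\}\in H^3(P;\R)$ to be the image of
\[
v^*o\cup b\in H^3(U,U\setminus Z;\R)\cong H^3(P,P\setminus Z;\R).
\]
This class is natural under continuous maps. It is unchanged by a homotopy
of $v$ whose zeros stay in a closed subset of $P$ contained in $U$. Suppose
that $v$ is smooth, that $v^{-1}$ of the open unit disc lies in $U$, and
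that $b=[\alpha]$. Then $\{v,b\}$ is represented by $v^*\sigma\wedge\alpha$,
with $\sigma$ as in (iii). Since $H^3(P;\R)={\rm Hom}(H_3(P),\R)$, a sum of
such classes makes sense whenever the sets $U$ form a locally finite family.

\begin{lem}\label{lem:top}
There are continuous maps $v_i:P\to\C$, for which the sets
$U_i=\{|v_i|<1\}$ form a locally finite family, and classes
$b_i\in H^1(U_i;\R)$, such that $h=\sum_i\{v_i,b_i\}$.
\end{lem}
\pf Triangulate $P$, and choose finite subcomplexes
$\emptyset=P_0\subset P_1\subset\cdots$ whose interiors cover $P$. The image
of $h:H_3(P;\Q)\to\R$ has an at most countable basis $(\lambda_i)$ over
$\Q$. Hence $h=\sum\lambda_ic_i$ with $0\neq c_i\in H^3(P;\Q)$, and on each
$P_n$ all but finitely many $c_i$ vanish. It is therefore enough to prove
the following: if $c\in H^3(P;\Q)$ vanishes on $P_{n_0}$, then $c=\{v,b\}$,
where $|v|=1$ on $P_{n_0}$ and $b$ is a class on $\{|v|<1\}$.

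Let $(z,w)$ be the coordinates on $S^3\subset\C^2$, and let $b_0$ be an
integral generator of the first cohomology of $\{w\neq0\}=\{|z|<1\}$. Then
$\iota=\{z,b_0\}$ is an integral generator of $H^3(S^3)$. For $k\geq1$, put
\[
\psi_k(z,re^{i\theta})=(z,re^{ik\theta}).
\]
This map has degree $k$. It is thus homotopic to the $k$-th power map of the
group $S^3$, and it acts on every homotopy group as multiplication by $k$.
By Serre's theorem \cite{Serre}, $\pi_j(S^3)$ is finite for $j>3$. So the
mapping telescope of $\psi_2,\psi_3,\ldots$ is a $K(\Q,3)$. For a finite
complex $K$, this has two consequences.
\begin{enumerate}
\item[(a)] Every class in $H^3(K;\Q)$ has a positive integer multiple of the
form $\phi^*\iota$, with $\phi:K\to S^3$.
\item[(b)] If $\phi^*\iota=\phi'^*\iota$ in $H^3(K;\Q)$, then
$\psi_k\phi\simeq\psi_k\phi'$ for some $k$.
\end{enumerate}

For $n\geq n_0$ we construct maps $\phi_n:P_n\to S^3$ and positive integers
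$k_n$, each dividing the next, such that
\[
\phi_n^*\iota=k_n\,c|_{P_n},\qquad
\phi_{n+1}|_{P_n}=\psi_{k_{n+1}/k_n}\,\phi_n .
\]
Begin with the constant map to $(1,0)$ and $k_{n_0}=1$. Given $\phi_n$, use
(a) to find $\phi:P_{n+1}\to S^3$ with $\phi^*\iota=k'c|_{P_{n+1}}$. By (b),
there is a $k$ such that $\psi_{kk_n}\phi|_{P_n}\simeq\psi_{kk'}\phi_n$. By
homotopy extension, $\psi_{kk'}\phi_n$ extends to a map $\phi_{n+1}$
homotopic to $\psi_{kk_n}\phi$. Take $k_{n+1}=kk'k_n$.

Since $z\circ\psi_k=z$, the functions $z\circ\phi_n$ fit together to a
continuous function $v$ on $P$. Since $\psi_k^*b_0=kb_0$, the classes
$k_n^{-1}\phi_n^*b_0$ are compatible, and they define a class $b$ on
$\{|v|<1\}$. On each $P_n$ we have $\{v,b\}=k_n^{-1}\phi_n^*\iota=c$. \qed

The second lemma is a variant of the construction of compatible tubular
neighborhoods in stratification theory \cite{Mather}.

\begin{lem}\label{lem:commute}
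Let $C_1,C_2,\ldots$ be a locally finite family of closed subsets of $P$,
and let $f_\mu$ be a smooth function vanishing on $C_\mu$. Put
$I(m)=\{\mu\mid m\in C_\mu\}$. Assume that for each $m\in P$ the elements
$df_\mu$, $\mu\in I(m)$, are linearly independent in $A_m^*$. Then there are
sections $X_\mu$ of $A$ such that, for all $\mu$ and $\nu$,
\begin{equation}\label{eq:commute}
X_\mu f_\nu=\delta_{\mu\nu},\qquad [X_\mu,X_\nu]=0\qquad
\mbox{near }C_\mu\cap C_\nu .
\end{equation}
Furthermore, every open cover of an open subset of $P$ has a subordinate
partition of unity whose members are killed by $X_\mu$ near $C_\mu$, for
every $\mu$.
\end{lem}
\pf Suppose that the $X_\mu$ with $\mu<n$ have been found, so that the first
equation holds for $\mu<n$ and all $\nu$, and the second for $\mu,\nu<n$.
Call a function {\em basic} if it is killed by $X_\mu$ near $C_\mu$ for
every $\mu<n$.

Fix $m\in P$, and put $I=I(m)$ and $J=\{\mu\in I\mid\mu<n\}$. Near $m$ the
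vector fields $a(X_\mu)$, $\mu\in J$, commute, and
$X_\mu f_\nu=\delta_{\mu\nu}$ for $\nu\in I$. Hence there is a coordinate
box $W$ centered at $m$, having the $f_\nu$, $\nu\in I$, among its
coordinates, in which $a(X_\mu)=\partial/\partial f_\mu$ for $\mu\in J$. We
take $W$ so small that it misses $C_\nu$ for $\nu\notin I$, and that the
independence and the relations already obtained hold throughout $W$ for
indices in $I$.

Let $\zeta\geq0$ be a function of one variable with small support, equal to
1 near 0. The product of the values of $\zeta$ at all the coordinates is a
bump function at $m$. It is basic, because $f_\mu$ vanishes on $C_\mu$.
Locally finite sums and quotients of basic functions are basic, so basic
partitions of unity exist.

Next we define a section $X_W$ over $W$. If $n\notin I$, put $X_W=0$. If
$n\in I$, choose $X_W$ along the slice $\{f_\mu=0,\ \mu\in J\}$ so that
$X_Wf_\nu=\delta_{n\nu}$ for $\nu\in I$. The commuting operators
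$[X_\mu,\cdot]$, $\mu\in J$, form a flat connection on $A$ in the directions
$\partial/\partial f_\mu$. Extend $X_W$ by parallel transport. Then
$[X_\mu,X_W]=0$, and therefore
\[
X_\mu(X_Wf_\nu)=X_W(X_\mu f_\nu)=0 .
\]
So $X_Wf_\nu=\delta_{n\nu}$ on all of $W$.

Glue the sections $X_W$ by a basic partition of unity to obtain $X_n$. Any
box which contains a point of $C_n\cap C_\nu$ has $n,\nu\in I$. Near such a
point, then, $X_nf_\nu=\delta_{n\nu}$, and $[X_\nu,X_n]=0$ if $\nu<n$. This
completes the induction. The last assertion follows by using the same bump
functions with $J=I$. \qed

\noindent{\bf Proof of Proposition \ref{pro:normal}.} Take $v_i,U_i,b_i$
from Lemma \ref{lem:top}. We choose smooth maps $u_i=(x_i,y_i)$ with
$|u_i-v_i|<\frac12$, one at a time, and put $Z_i=u_i^{-1}(0)$. By Sard's
theorem, after adding a small constant to $u_i$ we may assume that $0$ is a
regular value of its restriction to each of the countably many manifolds
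\begin{equation}\label{eq:strata}
O\cap\bigcap_{j\in J}Z_j ,
\end{equation}
where $O$ is an orbit and $J\subset\{1,\ldots,i-1\}$. The linear homotopy
from $v_i$ to $u_i$ has its zeros in $\{|v_i|\leq\frac12\}$. Hence
$h=\sum\{u_i,b_i\}$.

To deal with noncompactness, choose a proper smooth function
$\tau:P\to[0,\infty)$. Choose numbers $r_1<r_2<\cdots$, tending to infinity,
which are regular values of $\tau$ on all the manifolds (\ref{eq:strata}),
for all finite $J$. Lemma \ref{lem:commute} applies to the family of pairs
$(f_\mu,C_\mu)$ consisting of all
\[
(x_i,Z_i),\qquad (y_i,Z_i),\qquad (\tau-r_l,\ \tau^{-1}(r_l)).
\]
Let $X_i$ and $Y_i$ be the sections which it attaches to $x_i$ and $y_i$.

Represent $b_i$ by a closed 1-form $\beta$ on $U_i$. Choose local primitives
$F_q$ of $\beta$, and a subordinate partition of unity $(g_q)$ as in Lemma
\ref{lem:commute}. Then
\[
\alpha_i=\beta-d\sum_q g_qF_q=-\sum_q F_q\,dg_q
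\]
also represents $b_i$, and $\alpha_i(X_\mu)=0$ near $C_\mu\cap U_i$.

So far our relations hold only near the intersections. Each point $m$ has a
neighborhood $W_m$ which meets $C_\mu$ only for $\mu\in I(m)$, which lies in
$U_i$ if $m\in Z_i$, and on which all the relations among the indices in
$I(m)$ hold. Take an open star refinement of this cover, and let $V(C_\mu)$
be the union of those of its members which meet $C_\mu$. A point of
$V(C_\mu)\cap V(C_\nu)$ lies in some $W_m$ with $\mu,\nu\in I(m)$. It follows
that $V(Z_i)\subset U_i$, that the relations in (ii) hold on
$V(Z_i)\cap V(Z_j)$, and that
\[
X_i\tau=Y_i\tau=0\quad\mbox{on }V(Z_i)\cap V(\tau^{-1}(r_l)).
\]

It remains to rescale. As $\tau$ is proper, there are intervals $I_l$ about
$r_l$ with $\tau^{-1}(I_l)\subset V(\tau^{-1}(r_l))$. On any compact set, the
numbers $|u_i(m)|$ with $m\notin V(Z_i)$ have a positive lower bound
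independent of $i$. Indeed, $|u_i|>\frac12$ outside $U_i$, and only finitely
many $U_i$ meet the set. We can therefore choose a positive smooth function
$\varphi$, with $\varphi'$ supported in $\bigcup I_l$, such that
$\epsilon=\varphi\circ\tau$ satisfies $\{|u_i|<\epsilon\}\subset V(Z_i)$ for
all $i$. On $V(Z_i)$ we have $X_i\epsilon=Y_i\epsilon=0$.

Now replace $u_i,X_i,Y_i$ by $u_i/\epsilon,\ \epsilon X_i,\ \epsilon Y_i$.
The relations are preserved and $N_i\subset V(Z_i)\subset U_i$, which gives
(i) and (ii). The classes $\{u_i,b_i\}$ are unchanged, which gives (iii).
\qed

\section{Proof of Theorem \ref{thm:twist}}

Apply Proposition \ref{pro:normal} to $h=[H]/2\pi$. Fix a smooth function
$\chi:\R\to[0,1]$ with $\chi(s)=1$ for $s\leq\frac14$ and $\chi(s)=0$ for
$s\geq\frac12$. Put
\[
s_i=x_i^2+y_i^2,\qquad \chi_i=\chi(s_i),\qquad
\xi_i=dx_i-x_i\alpha_i,\qquad \eta_i=dy_i-y_i\alpha_i ,
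\]
and define
\begin{align*}
H'&=-2\sum_i\chi'(s_i)\,dx_i\wedge dy_i\wedge\alpha_i ,\\
B&=\sum_i\frac{\chi_i}{s_i}\,\xi_i\wedge\eta_i ,\\
\Lambda&=\sum_i\chi_i\,X_i\wedge Y_i .
\end{align*}
The $i$-th terms are supported in the closed set
$\{s_i\leq\frac12\}\subset N_i$, so the sums are locally finite. The form
$-2\chi'(x^2+y^2)\,dx\wedge dy$ has integral $2\pi$ over the plane. Hence
$H'$ is cohomologous to $H$. The form $B$ is defined on the set $P'$ where
no $s_i$ vanishes. This set is open and dense, since $u_i$ is a submersion
on $N_i$.

Given $m\in P$, let $I=\{i\mid m\in N_i\}$. Choose a neighborhood $W$ of $m$
which lies in $N_i$ for $i\in I$ and misses $\{s_j\leq\frac12\}$ for
$j\notin I$. On $W$, only the indices in $I$ contribute to the sums. By
Proposition \ref{pro:normal}(ii), the forms $\xi_i,\eta_i$ are dual to the
sections $X_i,Y_i$. Thus
\begin{equation}\label{eq:split}
(A\oplus A^*)|_W=K\oplus K'\oplus\bigoplus_{i\in I}
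\big({\rm span}(X_i,\eta_i)\oplus{\rm span}(Y_i,\xi_i)\big),
\end{equation}
where $K\subset A$ is the common kernel of the $\xi_i,\eta_i$, and
$K'\subset A^*$ is the annihilator of the $X_i,Y_i$.

\begin{pro}\label{pro:L}
The graph of $B$ extends to a Dirac subbundle $L$ of $(A\oplus A^*)_{H'}$.
\end{pro}
\pf Over $W\cap P'$, the graph is spanned by $K$ and the sections
\begin{equation}\label{eq:L}
s_iX_i+\chi_i\eta_i,\qquad s_iY_i-\chi_i\xi_i\qquad(i\in I).
\end{equation}
These are smooth on $W$, and $s_i$ and $\chi_i$ never vanish together. By
(\ref{eq:split}), they span with $K$ a smooth subbundle over $W$. Since $P'$
is dense, these local extensions agree and form a Lagrangian subbundle $L$.

Dropping the index $i$, we have
\[
\frac{\chi(s)}{s}\,\xi\wedge\eta=\frac{\chi(s)}{s}\,dx\wedge dy
+\chi(s)\,\frac{x\,dy-y\,dx}{s}\wedge\alpha .
\]
The first term on the right is closed. The differential of the second is
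$2\chi'(s)\,dx\wedge dy\wedge\alpha$. Hence $dB+H'=0$ on $P'$. The tensor
$\la e_1\circ e_2,e_3\ra$ of $L$ thus vanishes over $P'$, and by continuity
it vanishes everywhere. \qed

\begin{pro}\label{pro:Lambda}
We have $[\Lambda,\Lambda]=0$, and the graph of $t\Lambda$ is a Dirac
subbundle of $(A\oplus A^*)_{H'}$ for every $t$.
\end{pro}
\pf We work on $W$. All the sections $X_i,Y_i$ commute, and $X_i,Y_i$ kill
$\chi_j$ for $j\neq i$. So distinct terms of $\Lambda$ have zero Schouten
bracket. The bracket of $\chi_iX_i\wedge Y_i$ with itself lies in
$\wedge^3{\rm span}(X_i,Y_i)=0$. Hence $[\Lambda,\Lambda]=0$. By
\cite[Theorem 6.1]{LWX}, in which $d_*=0$ here, the graph of $t\Lambda$ is a
Dirac subbundle for the untwisted bracket.

The twist adds $H'(\rho e_1,\rho e_2,\rho e_3)$ to
$\la e_1\circ e_2,e_3\ra$. For elements of the graph, the anchors lie in the
span of the $a(X_i),a(Y_i)$ with $i\in I$. Every $\alpha_j$ with $j\in I$
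vanishes on this span, so the added term is zero. \qed

Finally we check transversality. Over $W$, the graph
$\{\xi+t\,i_\xi\Lambda\}$ is spanned by $K'$ and the sections
\begin{equation}\label{eq:graph}
\eta_i-t\chi_iX_i,\qquad \xi_i+t\chi_iY_i\qquad(i\in I).
\end{equation}
In each of the planes in (\ref{eq:split}), the vector from (\ref{eq:L}) and
the vector from (\ref{eq:graph}) have determinant
\[
s_i+t\chi_i^2 .
\]
This is positive for $t>0$, because $\chi_i=1$ where $s_i=0$. So the graph
is a Dirac complement of $L$. This proves Theorem \ref{thm:twist}, and with
it Theorem \ref{thm:exact}. \qed

\section{Proof of Theorem \ref{thm:stable}}

We shall move $p^!L$ off itself by an inner automorphism. A section $e$ of a
Courant algebroid generates a local flow $\Phi_t$ of automorphisms, covering
the flow $\phi_t$ of $\rho(e)$, such that the derivative of
$q\mapsto\Phi_t^{-1}w(\phi_tq)$ at $t=0$ is $e\circ w$ for every section
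$w$. Suppose that $e$ vanishes at a point $q$. Then $q$ is fixed by
$\phi_t$, and $(e\circ w)(q)=Dw(q)$ for an endomorphism $D$ of the fibre. On
that fibre, $\Phi_t^{-1}=\exp(tD)$.

The subbundle $L$ is the graph of a map $E_+\to E_-$. Let $V$ be the graph
of the negative of this map. It is a Lagrangian complement of $L$, and we
identify it with $L^*$. Choose a linear connection on $p:V\to P$, with
horizontal lift ${\rm hor}$. For $v\in V$, let
\[
e(v)=\mbox{the class of }\big(v,\ {\rm hor}_v(\rho(v))\big)
\mbox{ in }(p^!E)_v .
\]
This section vanishes along the zero section of $V$.

\begin{lem}\label{lem:D}
At each point of the zero section, $\exp(D)(p^!L)$ is transversal to $p^!L$.
\end{lem}
\pf Let $w_1,\ldots,w_k$ be a local frame of $V$, with fibre coordinates
$y_1,\ldots,y_k$. In this trivialization, $p^!E=E\times\T\R^k$ and
\[
e=\sum_i y_iw_i+Y,
\]
where $Y$ is a vertical vector field whose coefficients are quadratic in
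$y$. By (\ref{eq:leibniz}), $Y$ contributes nothing to $D$ at $y=0$, and
\[
Dw=\sum_i\big(\la w_i,w\ra\,dy_i-dy_i(\rho(w))\,w_i\big).
\]
Hence $D$ maps $p^!L=L\oplus{\rm span}(\partial/\partial y_i)$ isomorphically
onto the complementary subspace $V\oplus{\rm span}(dy_i)$. It kills the
latter subspace, because $V$ is isotropic. So $\exp D=1+D$, and
$(1+D)(p^!L)$ is the graph of an isomorphism from $p^!L$ to its complement.
\qed

\noindent{\bf Proof of Theorem \ref{thm:stable}.} The zero section consists
of fixed points, so $\Phi_1$ is defined over a neighborhood of it. There
$\Phi_1^{-1}(p^!L)$ is a Dirac subbundle. By Lemma \ref{lem:D}, it is a
complement of $p^!L$ over a smaller neighborhood $W$. For a fibre metric and
a sufficiently small positive function $\delta$ on $P$, the formula
\[
j(v)=\delta(p(v))\,v/\sqrt{1+|v|^2}
\]
defines an open embedding $j:V\to W$ with $p\circ j=p$. It identifies the
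pair $(p^!E,p^!L)$ with its restriction to $j(V)$. Transporting the
complement by $j$, we obtain one over all of $V$. \qed

\noindent{\bf Proof of Corollary \ref{cor:stable}.} A vector bundle over the
total space of a vector bundle on $P$ is isomorphic to one pulled back from
$P$, so its total space is again a vector bundle over $P$. The first
assertion therefore follows from Theorem \ref{thm:stable}.

Suppose that the pull-back of $E$ to a vector bundle $W$ has a Lagrangian
subbundle. Along the zero section, the pull-back is $E\oplus W\oplus W^*$,
and the subbundle is the graph of an isomorphism
$E_+\oplus W\to E_-\oplus W$. Adding a complement of $W$ in a trivial bundle
gives the stated condition.

Conversely, assume this condition, and let $K=\ker\rho$ and
${\cal G}=K/K^\perp$. We have $E_\pm\cong\rho(E)\oplus{\cal G}_\pm$. Hence
${\cal G}\oplus\R^N\oplus\R^{N*}$ has a Lagrangian subbundle for some $N$.
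Its preimage $L$ in $K\oplus\R^N\oplus\R^{N*}$ defines a Lagrangian subbundle
of $E\times\T\R^N$, invariant under translations of $\R^N$. The bracket of
two invariant sections $k_1+c_1$ and $k_2+c_2$ of $L$ is
\[
k_1\circ k_2+\rho^*\la dc_1,c_2\ra .
\]
Since $\cal G$ is abelian, this lies in $K^\perp\subset L$. So $L$ is a
Dirac subbundle, and the first assertion applies. \qed

\section{Courant algebroids which are not doubles}

We now prove Theorem \ref{thm:limits}. The pull-back of a quadratic Lie
algebra $\fd$ to a manifold $Q$, twisted by $H$, is $(\T Q)_H\times\fd$. Its
bracket is
\begin{equation}\label{eq:product}
\begin{split}
(X+\xi+c)\circ(Y+\eta+c')={}&[X,Y]+L_X\eta-i_Yd\xi+i_Yi_XH+\la dc,c'\ra\\
&+[c,c']+Xc'-Yc .
\end{split}
\end{equation}
For a Dirac subbundle $L$ and a point $q\in Q$, let $\fl(q)$ be the
projection of $L_q\cap\ker\rho$ to $\fd$. We write $S^\circ$ for the
annihilator of a subspace $S$. Note that $L\cap T^*Q=(\rho L)^\circ$.

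\begin{lem}\label{lem:meet}
The subspace $\fl(q)$ is a Lagrangian subalgebra. If $L_1$ and $L_2$ are
transversal Dirac subbundles, then at every point
\[
\dim(\fl_1\cap\fl_2)\leq\dim(\rho L_1\cap\rho L_2).
\]
\end{lem}
\pf The subspace $\fl(q)$ is the reduction of $L_q$ by the coisotropic
subspace $\ker\rho$, so it is Lagrangian. Applying (\ref{eq:product}) to
sections of $L$ whose anchors vanish at $q$ shows that it is a subalgebra.

For $c\in\fl_1\cap\fl_2$, choose $\xi_j$ with $c+\xi_j\in L_j$. The covector
$\xi_j$ is unique modulo $(\rho L_j)^\circ$. So the restriction of
$\xi_1-\xi_2$ to $\rho L_1\cap\rho L_2$ is a well-defined linear function of
$c$. If this restriction is zero, we can arrange that $\xi_1=\xi_2$. Then
$c+\xi_1\in L_1\cap L_2=0$, and $c=0$. \qed

\noindent{\bf Proof of Theorem \ref{thm:limits}(i).} We may assume that
$k\geq24$, since otherwise the bound is negative. Let $W=\R^k$ and
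$m=\lceil\sqrt{6k}\,\rceil$. Then $\binom m3>m(k-m)$. So the manifold of
pairs consisting of an $m$-plane in $W$ and a 3-form vanishing on it has
dimension less than $\dim\wedge^3W^*$. Hence some $h\in\wedge^3W^*$ vanishes
on no $m$-plane. Let $\fd=W\oplus W^*$, with bracket
$[X+\xi,Y+\eta]=h(X,Y,\cdot)$. It has the Lagrangian subalgebra $W^*$.

If a Lagrangian subalgebra projects onto $S\subset W$, then it contains
$S^\circ$, and $h$ vanishes on $S$. Thus $\dim S<\sqrt{6k}$. Any two
Lagrangian subalgebras therefore meet in dimension greater than
$k-2\sqrt{6k}$, and Lemma \ref{lem:meet} applies. \qed

For part (ii), let $\fg={\mathfrak{su}}(3)$, with an invariant inner product
$\kappa$. Let $U=U_+\oplus U_-$ be the orthogonal sum of a positive and a
negative definite plane. Make $R=\R1\oplus U\oplus\R\omega$ a commutative
algebra with unit 1 by setting $uu'=\la u,u'\ra\,\omega$ and
$u\omega=\omega^2=0$. The Lie algebra
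\[
\fd=\fg\otimes R
\]
has dimension 48. It is quadratic, the pairing of $x\otimes r$ and
$x'\otimes r'$ being $\kappa(x,x')$ times the coefficient of $\omega$ in
$rr'$. If $U=U_0\oplus U_1$ is a splitting into isotropic planes, then
\[
\fl_0=\fg\otimes(U_0\oplus\R\omega)\qquad\mbox{and}\qquad
\fg\otimes(\R1\oplus U_1)
\]
are complementary Lagrangian subalgebras.

We shall use the ideals $\fn=\fg\otimes(U\oplus\R\omega)$ and
$\fz=\fn^\perp=\fg\otimes\R\omega$. The adjoint action of $\fd$ on
$\fn/\fz=\fg\otimes U$ factors through $\fd/\fn=\fg$. For a Lagrangian
subspace $\fl$, the image $\bar\fl$ of $\fl\cap\fn$ in $\fg\otimes U$ is
Lagrangian.

Recall also that in a space of signature $(k,k)$ the Lagrangian subspaces
form two connected components, and that two of them belong to the same
component iff their intersection has dimension congruent to $k$ modulo 2.

\begin{lem}\label{lem:parity}
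If $\fd$ is the direct sum of Lagrangian subalgebras $\fl_1$ and $\fl_2$,
then $\dim(\fl_1\cap\fl_0)$ and $\dim(\fl_2\cap\fl_0)$ are even.
\end{lem}
\pf The images of $\fl_1$ and $\fl_2$ in $\fg$ are subalgebras whose sum is
$\fg$. A proper subalgebra of ${\mathfrak{su}}(3)$ has dimension at most 4.
Those of dimension 4 are the stabilizers of lines in $\C^3$, and any two of
these have nonzero intersection. So one of the images, say that of $\fl_1$,
is all of $\fg$.

It follows that $\fl_1\cap\fz=0$ and that $\bar\fl_1$ is a $\fg$-submodule.
Hence $\fl_1\cap\fl_0$ is isomorphic to the submodule
$\bar\fl_1\cap(\fg\otimes U_0)$, whose dimension is a multiple of 8. As
$k=24$ is even, $\fl_0$, $\fl_1$ and $\fl_2$ all lie in the same component.
\qed

\noindent{\bf Proof of Theorem \ref{thm:limits}(ii).} Let $\varphi_t$ be the
automorphism of $\fd$ induced by the rotation of $U_+$ through the angle $t$
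and the identity of $U_-$. Let $E$ be the quotient of $\T\R\times\fd$ by the
automorphism which covers $t\mapsto t+1$ and acts on $\fd$ by $\varphi_1$.
The isotropy bundle is trivialized by $\varphi_t$, and
$T^*\R\oplus\varphi_t(\fl_0)$ descends to a Dirac subbundle. Locally, $E$ is
a product of two doubles.

We claim that the anchor of any Dirac subbundle $L\subset E$ vanishes at
some point. Suppose not, and lift $L$ to $\R$. It has a section
$\partial_t+b(t)\,dt+c(t)$. By (\ref{eq:product}), the connection
$\partial_t+{\rm ad}\,c(t)$ preserves the smooth family $\fl(t)$. So
$\varphi_1\fl(0)=\fl(1)=\psi\,\fl(0)$ for an inner automorphism $\psi$.
Hence $\bar\fl(0)$ is invariant under $\Ad_g\otimes\varphi_1$ for some
$g\in SU(3)$.

Now $\bar\fl(0)$ is the graph of an isomorphism
$\fg\otimes U_+\to\fg\otimes U_-$. This isomorphism must conjugate
$\Ad_g\otimes\varphi_1|_{U_+}$ to $\Ad_g\otimes1$. The finite set of
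eigenvalues of $\Ad_g$ is then invariant under multiplication by $e^{i}$,
which is not a root of unity. This contradiction proves the claim.

Suppose that $E=L_1\oplus L_2$ is a double, and lift to $\R$. Choose $t_j$
with $\rho L_j=0$ at $t_j$. By Lemma \ref{lem:meet}, $\fd=\fl_1\oplus\fl_2$
at both $t_1$ and $t_2$. Consider the number
\[
\dim\big(L_1\cap(T^*\R\oplus\fl_0)\big)
=\dim(\rho L_1)^\circ+\dim(\fl_1\cap\fl_0).
\]
By Lemma \ref{lem:parity}, it is odd at $t_1$. It is even at $t_2$, where
$\rho L_1=T\R$. But the parity of the intersection of two Lagrangian
subbundles over $\R$ is constant. \qed

\noindent{\bf Remark.} For $0\neq x\in\fg$, the Lagrangian subalgebra
$\R x\oplus(\fg\otimes U_0)\oplus(x^\perp\otimes\R\omega)$ meets $\fl_0$ in
dimension 23. By Lemma \ref{lem:parity}, no Lagrangian subalgebra near it has
a Dirac complement. So the Lagrangian subalgebras which have one can form a
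nonempty set which is not dense. This answers a question in \cite{ARZ}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:limits}(iii).} Let
$\fk={\mathfrak{so}}(9)$, with an invariant inner product $\kappa$ and a
Cartan subalgebra $\ft\cong\R^4$. Give $\fd=\fk\oplus\fk$ the form
$\kappa\oplus(-\kappa)$, and let $\Delta$ be the diagonal. Let $Q\subset\ft$
be a punctured open ball whose closure consists of regular elements, and put
$E=\T Q\times\fd$.

First we show that $E$ is a double. (This is a dynamical $r$-matrix example;
compare \cite{LX}.) The section $e(y)=(y,0)\in\fd$ has zero anchor. So
$D=e\circ\cdot$ is a bundle endomorphism, and $\exp(tD)$ is an automorphism
of $E$. On the Dirac subbundle $L=TQ\oplus\Delta$, Equation
(\ref{eq:product}) gives
\[
\big\la D(X+(k,k)),\ X'+(k',k')\big\ra
=\kappa([y,k],k')-\kappa(X,k')+\kappa(X',k).
\]
This form is nondegenerate for all $y$ in the compact closure of $Q$. Hence
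$\exp(tD)L$ is a Dirac complement of $L$ for small $t\neq0$.

Now suppose that $E_H=L_1\oplus L_2$ is a double. Since $\kappa$ is definite,
every Lagrangian subalgebra of $\fd$ is the graph of an automorphism of
$\fk$, that is, of $\Ad_g$ with $g\in SO(9)$. Every $\Ad_g$ fixes a Cartan
subalgebra, so any two such graphs meet in dimension at least 4. By Lemma
\ref{lem:meet}, $\rho L_1=TQ$. Consequently $\fl_1$ is the graph of $\Ad_g$
for a smooth map $g:Q\to SO(9)$. Put $\vartheta=g^{-1}dg$.

For each vector field $X$, there is a unique section of $L_1$ of the form
\[
e_X=X+\xi_X+(c_X,0).
\]
Bracket it with the section of $L_1\cap\ker\rho$ lying over $(k,\Ad_gk)$,
for a constant $k\in\fk$. The result has $\fd$-component
$([c_X,k],\Ad_g[\vartheta(X),k])$, which must lie in $\fl_1$. So
$c_X=\vartheta(X)$. Since $L_1$ is isotropic, there is a 2-form $B$ with
\[
\xi_X(Y)=B(X,Y)-\tfrac12\kappa(c_X,c_Y).
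\]
For commuting vector fields $X,Y,Z$, the Maurer--Cartan equation reads
$Xc_Y-Yc_X=-[c_X,c_Y]$. Using it in (\ref{eq:product}), we find
\begin{align*}
0=\la e_X\circ e_Y,e_Z\ra
&=H(X,Y,Z)+X\xi_Y(Z)-Y\xi_X(Z)+Z\xi_X(Y)+\kappa(Zc_X,c_Y)\\
&=(H+dB)(X,Y,Z)-\tfrac12\kappa([c_X,c_Y],c_Z).
\end{align*}
Thus $[H]$ is the pull-back by $g$ of the class of a fixed bi-invariant
3-form on $SO(9)$. There are only countably many homotopy classes of maps
from $Q\simeq S^3$ to $SO(9)$, so only countably many classes $[H]$ can
occur. \qed

Each twist $E_H$ in this example has the Dirac subbundle $T^*Q\oplus\Delta$,
and it is locally isomorphic to the double $E$.

\end{document}
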